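\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\para}[1]{\vspace{2mm}\noindent{\textbf{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\rank}{rank}

\title{On Magnitude Homology of Twisted Graph Gluings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the magnitude homology of a graph depends on the way its pieces are glued.
Roff proved that a sycamore twist, which reglues two graphs by a symmetry of their common subgraph, preserves magnitude.
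Tajima and Yoshinaga recorded as an open question whether it preserves magnitude homology.
We show that it does not: two graphs on 15 vertices differ by a sycamore twist and have different second magnitude homology.
We then show that twists along a triangle realize, up to doubling, every change of homology in degrees five and above that is compatible with the Euler characteristic, including every change of torsion.
As a result, we determine exactly which linear combinations of magnitude Betti numbers, with coefficients depending on the homological degree, are invariant under sycamore twists.
\end{abstract}

\section{Introduction}

A graph can be regarded as a metric space, and its \emph{magnitude} is a power series that measures the effective size of this space~\cite{Leinster}.
Hepworth and Willerton~\cite{HW} refined magnitude to the \emph{magnitude homology} groups $\MH_{k,\ell}$, whose Euler characteristic in length $\ell$ is the $\ell$-th coefficient of the series.
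Several identities satisfied by magnitude come from isomorphisms between these groups.
Our goal is to decide whether this is so for the invariance of magnitude under twisted gluings.

Suppose that two graphs $G$ and $H$ are glued along a common isometric subgraph $K$, and then reglued by an automorphism $\alpha$ of $K$.
If every vertex of $H$ projects to $K$, magnitude homology does not change, by a Mayer--Vietoris theorem~\cite{HW}.
If every vertex of $H$ outside $K$ has $\alpha$-invariant distances to $K$, the graph itself does not change.
A \emph{sycamore twist} is a regluing in which each vertex of $H$ satisfies one of these two conditions.
Roff~\cite{Roff} introduced this notion and proved that it preserves magnitude, extending Leinster's theorem on Whitney twists along an edge~\cite{Leinster}.
Her proof is homological but does not give an isomorphism of homology groups.
Tajima and Yoshinaga extended her theorem to finite metric spaces, and they state as an open question whether sycamore twists preserve magnitude homology~\cite[Remark~5.22]{TY}.

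We answer this question in the negative, for graphs and hence for metric spaces.
We first give a sycamore twist on 15 vertices that changes $\MH_{2,4}$ (Theorem~\ref{thm:small}).
No lower homological degree is possible, since $\MH_0$ and $\MH_1$ only count vertices and edges.
Our main result, Theorem~\ref{thm:main}, shows that the failure is essentially arbitrary, even when $K$ is a triangle.
Let $A_*$ and $B_*$ be finitely generated graded abelian groups with the same Euler characteristic, supported in degrees at least five.
Then there are graphs $X$ and $Y$ that differ by a sycamore twist along a triangle, and a length $\ell$, such that
\[
\MH_{*,\ell}(X)\cong F_*\oplus A_*^{2}
\qquad\text{and}\qquad
\MH_{*,\ell}(Y)\cong F_*\oplus B_*^{2}
\]
for a common summand $F_*$.
The doubling arises because a path can be read in two directions.
We deduce a converse to Roff's theorem: apart from the numbers of vertices and edges, the Euler characteristic is the only linear combination of Betti numbers that sycamore twists preserve in every length (Corollary~\ref{cor:converse}).

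One step of our argument parallels the work of Adamaszek et al.~\cite{AAG} on Vietoris--Rips complexes of metric gluings.
They attach to a simplex that meets both sides of a gluing its \emph{valid set}, the complex of simplices of the gluing region that can be joined to it, and they collapse the simplex away when this set is collapsible.
Their notion also applies to chains in the causal order of a glued graph.
Chains that cross to a projecting vertex have a cone as their valid set.
Chains that cross to a non-projecting vertex need not, and we arrange for them to attach a single cone whose position is moved by the twist.

Several other ingredients come from earlier work.
The use of a time coordinate to model magnitude homology by simplicial complexes is due to Asao and Izumihara~\cite{AI}, and the causal order is due to Tajima and Yoshinaga~\cite{TY}.
Encoding a simplicial complex in a graph through its Hasse diagram is the device by which Kaneta and Yoshinaga~\cite{KY} and Sazdanovic and Summers~\cite{SS} produced torsion.
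Gu~\cite{Gu} found graphs with equal magnitude and different magnitude homology, such as the $4\times4$ rook graph and the Shrikhande graph.
Martin and Sazdanovic~\cite{MS} showed that a different theory, Eulerian magnitude homology, can change under Whitney twists.
To our knowledge, no sycamore twist was previously known to change magnitude homology.

\para{Outline.}
Section~\ref{sec:background} fixes notation and states the results we quote.
Section~\ref{sec:gluings} contains the homotopy lemmas, the example on 15 vertices, and a formula for the effect of a family of twists along a triangle.
In Section~\ref{sec:realize} we use this formula to realize prescribed changes in homology.
Section~\ref{sec:discussion} lists some remaining questions.

\section{Background}\label{sec:background}

\para{Graphs and gluings.}
All graphs are finite, simple and connected, and $d$ denotes the shortest path metric on the vertices.
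A subgraph $K$ is \emph{convex} if its own path metric is the restriction of $d$.
Complete subgraphs are always convex.
If $K$ is convex in both $G$ and $H$, then $G$, $H$ and $K$ are convex in the gluing $G\cup_KH$, because any excursion out of one side can be replaced by a path in $K$ that is no longer.
A vertex $v$ \emph{projects} to $K$ if there is $\pi(v)\in K$ with $d(v,u)=d(v,\pi(v))+d(\pi(v),u)$ for all $u\in K$.
A vertex is \emph{simplicial} if its neighbors are pairwise adjacent.
We write $X-v$ for $X$ with the vertex $v$ deleted.

\para{Magnitude homology.}
A \emph{sequence} of degree $k$ in $X$ is a tuple $(v_0,\dots,v_k)$ of vertices with $v_{i}\ne v_{i+1}$.
Its \emph{length} is $\sum_i d(v_i,v_{i+1})$.
The group $\MC_{k,\ell}(X)$ is free abelian on the sequences of degree $k$ and length $\ell$.
The differential is $\partial=\sum_{i=1}^{k-1}(-1)^i\partial_i$, where $\partial_i$ deletes $v_i$ if this preserves the length and is zero otherwise.
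The homology is denoted $\MH_{k,\ell}(X)$.
It is the direct sum of the groups $\MH_{k,\ell}(X;x,y)$ defined by sequences from $x$ to $y$, and reversing sequences gives $\MH_{k,\ell}(X;x,y)\cong\MH_{k,\ell}(X;y,x)$.
In degrees $k\le1$ the homology is concentrated in length $\ell=k$, where it is free on the vertices and on the oriented edges, respectively.

The magnitude of $X$ equals $\sum_{k,\ell}(-1)^k\rank\MH_{k,\ell}(X)\,q^\ell$~\cite{HW}.
The Mayer--Vietoris theorem of~\cite{HW} says that if $K$ is convex in $X=G\cup_KH$ and every vertex of $H$ projects to $K$, then
\begin{equation}\label{eq:MV}
\MH_{k,\ell}(X)\oplus\MH_{k,\ell}(K)\cong\MH_{k,\ell}(G)\oplus\MH_{k,\ell}(H).
\end{equation}

\para{Sycamore twists.}
Let $K$ be an induced subgraph of $G$ and of $H$, and let $\alpha$ be an automorphism of $K$.
Let $X=G\cup_KH$, and let $Y$ be obtained by identifying each $u\in K\subseteq G$ with $\alpha(u)\in K\subseteq H$.
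Following~\cite[Definition~3.3]{Roff}, $X$ and $Y$ \emph{differ by a sycamore twist along $K$} if
\begin{itemize}
\item $K$ is convex in $X$ and in $Y$, and
\item every vertex $v\in H$ that does not project to $K$ satisfies $d(v,u)=d(v,\alpha(u))$ for all $u\in K$.
\end{itemize}
No further condition is imposed on $G$.
Roff's theorem~\cite{Roff} states that $X$ and $Y$ then have the same magnitude.

\para{Posets.}
The homotopy type and the integral homology of a finite poset are those of its order complex, whose simplices are the chains.
A poset with a maximum or a minimum is a cone.
For downward closed subsets, taking order complexes commutes with unions and intersections.

If $d(x,y)\ge2$, the \emph{geodesic interval} $(x,y)$ consists of the interior vertices of shortest paths from $x$ to $y$, with $u\le v$ when $u$ lies on a shortest path from $x$ to $v$.
Sequences from $x$ to $y$ of length $d(x,y)$ correspond to chains in this poset, so, as observed in~\cite{KY},
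\begin{equation}\label{eq:geodesic}
\MH_{k,d(x,y)}(X;x,y)\cong\rH_{k-2}\big((x,y)\big).
\end{equation}

\para{The causal order.}
The \emph{causal order} on pairs $(v,t)$, with $v$ a vertex and $t\in\Z$ a \emph{time}, is defined by $(u,s)\le(v,t)$ if $d(u,v)\le t-s$~\cite{TY}.

\section{Magnitude homology of twisted gluings}\label{sec:gluings}

\subsection{Homotopy lemmas for posets and magnitude complexes}

We begin with the collapsing principle of~\cite[Section~3.1]{AAG} in the case of a cone, which goes back to Barmak and Minian~\cite[Lemma~3.9]{BM}.

\begin{lemma}\label{lem:collapse}
Let $\sigma$ be a nonempty simplex of a finite simplicial complex $\Delta$.
Let $a\notin\sigma$ be a vertex such that $\tau\cup\{a\}\in\Delta$ for every simplex $\tau\supseteq\sigma$.
Then $\Delta$ collapses onto the subcomplex of simplices that do not contain $\sigma$.
In particular, if the elements strictly below $p$ in a finite poset have a maximum, then deleting $p$ preserves the homotopy type.
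\end{lemma}

\begin{proof}
Remove the pairs $(\tau,\tau\cup\{a\})$ with $\sigma\subseteq\tau$ and $a\notin\tau$ in order of decreasing dimension.
When its turn comes, $\tau$ has $\tau\cup\{a\}$ as its only proper coface.
For the last statement take $\sigma=\{p\}$, and let $a$ be the maximum.
\end{proof}

In general, the models of~\cite{AI,TY} express magnitude homology as the homology of a pair of complexes.
When the length exceeds the distance by one, a single poset is enough.

\begin{lemma}\label{lem:model}
Let $d(x,y)\ge2$ and $\ell=d(x,y)+1$.
Let $I$ be the set of pairs $(v,t)$ with $v\ne y$ and $(x,0)<(v,t)<(y,\ell)$ in the causal order.
Then $\MH_{k,\ell}(X;x,y)\cong\rH_{k-2}(I)$ for all $k$.
\end{lemma}

\begin{proof}
Consider a chain $p_1<\dots<p_m$ in $I$, possibly empty.
Put $p_0=(x,0)$ and $p_{m+1}=(y,\ell)$, and write $p_i=(v_i,t_i)$.
The \emph{slack} of step $i$ is $t_{i+1}-t_i-d(v_i,v_{i+1})\ge0$.
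The slacks sum to $\ell-\sum_id(v_i,v_{i+1})\le1$.
So either all slacks vanish, and we call the chain \emph{tight}, or exactly one step has slack $1$.
Deleting an element cannot decrease the total slack.
Hence the chains that are not tight span a subcomplex $C'$ of the augmented chain complex of $I$.

A tight chain gives a sequence $(v_0,\dots,v_{m+1})$ of length $\ell$ from $x$ to $y$.
Every such sequence arises from exactly one tight chain, since a sequence that visits $y$ twice has length at least $d(x,y)+2$.
Therefore the quotient by $C'$ is $\MC_{*,\ell}(X;x,y)$, up to an overall sign and a shift of degree by two.

It remains to show that $C'$ is acyclic.
Filter $C'$ by the index $i$ of the slack step.
Deleting $p_j$ lowers this index if $j\le i$, and preserves it if $j>i$.
The associated graded complex thus splits into summands indexed by the initial segment $p_0<\dots<p_i$.
Fix a segment that occurs, and let $p^+=(v_i,t_i+1)$.
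Step $i$ has positive slack if and only if $p^+\le p_{i+1}$.
It follows that $p^+\le(y,\ell)$, and so $p^+\in I$ because $v_i\ne y$.
The possible continuations $p_{i+1}<\dots<p_m$ are then exactly the chains in $\{p\in I\mid p\ge p^+\}$, including the empty one.
This poset is a cone, so the summand is acyclic.
\end{proof}

The next lemma lets us pass from one pair of endpoints to the whole magnitude homology.

\begin{lemma}\label{lem:simplicial}
Let $v$ be a simplicial vertex of $X$.
Then $X-v$ is convex in $X$, and $\partial$ never deletes an occurrence of $v$.
Consequently $\MC(X)$ is the direct sum of $\MC(X-v)$ and the subcomplex spanned by the sequences containing $v$.
\end{lemma}

\begin{proof}
A simplicial vertex is not an interior vertex of any shortest path.
\end{proof}

\subsection{A twist that changes the second homology}

Our first example needs only geodesic intervals.
Let $K$ have vertices $x,m_1,m_2,m_3,c_1,c_2,c_3$, with edges $xm_i$ and $m_ic_i$ for each $i$, and with $c_1,c_2,c_3$ pairwise adjacent.
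Let $\alpha$ exchange the indices $2$ and $3$.
\begin{itemize}
\item The graph $G$ is $K$ together with a vertex $g$ adjacent to $x$, $c_1$ and $c_2$.
\item The graph $H$ is $K$ together with a vertex $v'$ for each $v\in K\setminus\{m_3\}$, and one more vertex $y$.
Each $v'$ is adjacent to $v$, two vertices $u',v'$ are adjacent when $u,v$ are, and $y$ is adjacent to $c_1',c_2',c_3'$.
\end{itemize}
Let $X=G\cup_KH$.
The twisted gluing $Y$ is obtained from $X$ by replacing the edge $gc_2$ with $gc_3$.
Both graphs have 15 vertices.

\begin{theorem}\label{thm:small}
The graphs $X$ and $Y$ differ by a sycamore twist, and
\[\rank\MH_{2,4}(X)=\rank\MH_{2,4}(Y)+2.\]
\end{theorem}

\begin{proof}
The neighbors of $g$ are pairwise within distance $2$ in $K$, so $K$ is convex in $G$.
The vertex $y$ is simplicial, and the map $v'\mapsto v$ retracts $H-y$ onto $K$.
So $K$ is convex in $H$.
The retraction contracts at least one edge of any path from $v'$ to $K$, so $v'$ projects to $K$ with $\pi(v')=v$.
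Finally, $d(y,u)=2+\min_id(c_i,u)$ for $u\in K$, and this is $\alpha$-invariant.
Hence the twist is a sycamore twist.

Consider a sequence $(u,y,v)$ of length $4$.
One of its two steps has length at least $2$.
Inserting a vertex from a shortest path for that step gives a sequence with boundary $\pm(u,y,v)$, by Lemma~\ref{lem:simplicial}.
The same lemma now gives
\[
\MH_{2,4}(X)\cong\MH_{2,4}(X-y)\oplus\MH_{2,4}(X;y,y)\oplus\bigoplus_{v\ne y}\MH_{2,4}(X;v,y)^{2},
\]
and likewise for $Y$.
The first summands for $X$ and $Y$ have equal rank by~\eqref{eq:MV}.
We compare the groups $\MH_{2,4}(\,\cdot\,;v,y)$ in three cases.

\para{Case 1: $v\notin\{x,g,c_1,c_2,c_3\}$.}
In both graphs $d(v,g)\ge2$ and $d(g,y)=3$.
So all sequences of length $4$ from $v$ to $y$ lie in the convex subgraph $H$, and the two groups agree.

\para{Case 2: $v\in\{g,c_1,c_2,c_3\}$.}
We show that every sequence $(v,w,y)$ of length $4$ is a boundary, in either graph.
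If $d(w,y)\ge2$, let $\bar w$ be a neighbor of $w$ that is closer to $y$.
The boundary of $(v,w,\bar w,y)$ shows that, modulo boundaries, $(v,w,y)$ is either zero or $(v,\bar w,y)$.
We may therefore assume that $w=c_i'$ for some $i$, with $d(v,c_i')=3$.
This forces $v=g$, with $g$ not adjacent to $c_i$, and in particular $i\ne1$.
Since $d(c_1,c_i')=d(c_1,y)=2$, the boundary of $(g,c_1,c_i',y)$ is $\pm(g,c_i',y)$.
So both groups vanish.

\para{Case 3: $v=x$.}
Here $d(x,y)=4$, and we apply~\eqref{eq:geodesic}.
The order on the geodesic interval is generated by
\[
m_i<c_i<c_i'\quad(i=1,2,3),\qquad m_i<m_i'<c_i'\ \text{ and }\ x'<m_i'\quad(i=1,2),
\]
together with $g<c_1,c_2$ in $X$, and $g<c_1,c_3$ in $Y$.
In $X$ the interval has two components, one of which is $\{m_3,c_3,c_3'\}$.
In $Y$ it is connected.
Thus $\MH_{2,4}(X;x,y)\cong\Z$ and $\MH_{2,4}(Y;x,y)=0$, which completes the proof.
\end{proof}

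\subsection{Gluings along a triangle}\label{sec:triangle}

From now on, $K$ is the triangle on $c_1,c_2,c_3$, and $\alpha$ exchanges $c_2$ and $c_3$.
For $j\in\{2,3\}$ we write $j'$ for the other element of $\{2,3\}$.

A \emph{rooted graph of depth $D\ge2$} is a graph $G\supseteq K$ with a simplicial vertex $x$ such that $d(x,c_i)=D$ for all $i$.
We associate two graphs $X_2$ and $X_3$ to it, as follows.
\begin{itemize}
\item Let $\overline G$ be a copy of $G-x$ in which the labels $c_2$ and $c_3$ are exchanged.
\item For $j\in\{2,3\}$, let $Z_j$ be $K$ together with four new vertices $z_1,z_2,z_3,h$.
The $z_i$ are pairwise adjacent, $z_i$ is adjacent to $c_i$, and $h$ is adjacent to $c_1,c_2,c_3,z_1$ and $z_j$.
\item Let $X_j$ be obtained by gluing $G$, $\overline G$, $Z_2$ and $Z_3$ along $K$, and adding a vertex $y$ adjacent to the three vertices $z_i$ of $Z_j$.
\end{itemize}
The map $\alpha$ extends to an involution of $Z_2\cup_KZ_3$ that exchanges the two pieces.
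So $X_3$ is obtained from $X_2$ by regluing $H=Z_2\cup Z_3\cup\{y\}$ to $G\cup\overline G$ by $\alpha$.
Each $z_i$ projects to $c_i$, while $y$ and the two vertices $h$ are each equidistant from $c_1,c_2,c_3$.
Hence \emph{$X_2$ and $X_3$ differ by a sycamore twist along $K$}.

When working in $X_j$, we let $z_i$ and $h$ denote the vertices of $Z_j$.
Note that $d(x,y)=D+2$.
A vertex $v\notin K$ of $\overline G$ or $Z_{j'}$ has $d(x,v)\ge D+1$ and $d(v,y)\ge3$.
It therefore lies on no sequence from $x$ to $y$ of length at most $D+3$.
These two extra pieces serve only to make the following statement true.

\begin{proposition}\label{prop:isolate}
We have $\MH_{*,\ell}(X_2)\cong\MH_{*,\ell}(X_3)$ for $\ell\le D+2$.
Moreover, there is a graded group $F_*$, independent of $j$, such that
\[\MH_{*,D+3}(X_j)\cong F_*\oplus\MH_{*,D+3}(X_j;x,y)^{2}.\]
\end{proposition}

\begin{proof}
Both $x$ and $y$ are simplicial.
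By Lemma~\ref{lem:simplicial}, $\MC(X_j)$ is the direct sum of three subcomplexes.
They are spanned by the sequences that avoid $y$, those that contain $y$ but avoid $x$, and those that contain both.

The first does not depend on $j$, since $X_2-y=X_3-y$.
Exchanging $G-x$ with $\overline G$ and $Z_2$ with $Z_3$ gives an isomorphism $X_2-x\cong X_3-x$ that fixes $y$.
So the second does not depend on $j$ either, up to isomorphism.

The third subcomplex vanishes in lengths below $D+2$.
In lengths $D+2$ and $D+3$, each of its sequences contains $x$ and $y$ exactly once, since a repetition would make the length at least $D+4$.
In length $D+2$ it consists of $E=\MC_{*,D+2}(X_j;x,y)$ and its reverse.
The complex $E$ does not depend on $j$, because $h$ lies on no shortest path from $x$ to $y$.

In length $D+3$, a sequence in which $x$ precedes $y$ either runs from $x$ to $y$, or is a generator of $E$ extended by one neighbor of $x$ at the start or one neighbor of $y$ at the end.
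Since $x$ and $y$ are never deleted, the extended sequences span a direct sum of shifted copies of $E$, one for each such neighbor.
Reversal handles the sequences in which $y$ precedes $x$.
\end{proof}

We now compute the remaining summand in terms of $G$ alone.
Using the causal order of $G$, define
\begin{align*}
P_i&=\{p\mid(x,0)<p\le(c_i,D+1)\}\qquad(i=1,2,3),\\
\Lambda&=\{p\mid(x,0)<p\le(c_i,D)\text{ for some }i\},
\end{align*}
and put $Q_j=P_1\cap P_j$ for $j\in\{2,3\}$.
Since $K$ is complete, $\Lambda$ is contained in each $P_i$.

\begin{theorem}\label{thm:triangle}
Suppose that $P_2\cap P_3\subseteq P_1$.
Then for $j\in\{2,3\}$ and all $k$,
\[
\MH_{k,D+3}(X_j;x,y)\cong H_{k-3}(Q_j,\Lambda)\oplus\rH_{k-3}(Q_{j'}).
\]
\end{theorem}

\begin{proof}
Let $I$ be the poset of Lemma~\ref{lem:model} for $X_j$.
For $v\in G$ we have
\[d(v,z_i)=d(v,c_i)+1,\qquad d(v,h)=d(v,K)+1,\qquad d(v,y)=d(v,K)+2.\]
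So $I$ consists of $P=P_1\cup P_2\cup P_3$ and the seven elements
\[e_i=(z_i,D+1),\qquad f_i=(z_i,D+2),\qquad\eta=(h,D+1).\]
None of these lies below an element of $P$.
For $p\in P$,
\[
p<e_i\iff p\le(c_i,D),\qquad p<f_i\iff p\in P_i,\qquad p<\eta\iff p\in\Lambda.
\]
Among the seven elements, every $e_i$ is below each of $f_1,f_2,f_3$, and $\eta<f_i$ exactly when $i\in\{1,j\}$.

In the language of~\cite{AAG}, a crossing from $P$ to $e_i$ or $f_i$ has a valid set in $K\times\Z$ with a maximum.
A crossing from $P$ to $\eta$ has a valid set inside the antichain $K\times\{D\}$, which need not be collapsible.
We will therefore remove the $e_i$ and the $f_i$, and keep $\eta$.

The elements below $e_i$ have the maximum $(c_i,D)$.
By Lemma~\ref{lem:collapse}, $I\simeq I'=I\setminus\{e_1,e_2,e_3\}$.

Next, write $\gamma_i=(c_i,D+1)$.
Let $R$ be $I'$ with the two additional relations $\eta<\gamma_1$ and $\eta<\gamma_j$.
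This is a partial order: the elements below $\eta$ are already below each $\gamma_i$, and the only element above $\gamma_i$ is $f_i$, which is above $\eta$ for $i\in\{1,j\}$.
The chains of $R$ that are not chains of $I'$ are those containing $\{\eta,\gamma_1\}$ or $\{\eta,\gamma_j\}$, and no chain contains both.
Every chain containing $\{\eta,\gamma_i\}$ can be joined to $f_i$.
Two applications of Lemma~\ref{lem:collapse} give $R\simeq I'$.

In $R$, the elements below $f_i$ have the maximum $\gamma_i$, so we may delete $f_1,f_2,f_3$.
What remains is the union of the three downward closed cones
\[C_1=P_1\cup\{\eta\},\qquad C_j=P_j\cup\{\eta\},\qquad C_{j'}=P_{j'},\]
with maxima $\gamma_1$, $\gamma_j$ and $\gamma_{j'}$.
By hypothesis $C_2\cap C_3\subseteq C_1$, so a chain that is not in $C_1$ lies in exactly one of $C_2$ and $C_3$.
Since all three are contractible, we obtain
\begin{align*}
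\rH_{k-2}(I)&\cong H_{k-2}(C_j,C_1\cap C_j)\oplus H_{k-2}(C_{j'},C_1\cap C_{j'})\\
&\cong\rH_{k-3}(C_1\cap C_j)\oplus\rH_{k-3}(C_1\cap C_{j'}).
\end{align*}
Here $C_1\cap C_{j'}=Q_{j'}$, and $C_1\cap C_j=Q_j\cup\{\eta\}$ is $Q_j$ with a cone attached along $\Lambda$.
Lemma~\ref{lem:model} finishes the proof.
\end{proof}

\begin{example}\label{ex:17}
Let $G$ consist of $K$ and a second triangle on $x,g,g'$, together with the edges $gc_1$, $gc_2$ and $g'c_3$.
This is a rooted graph of depth $2$, and $X_2$ and $X_3$ have 17 vertices.
The poset $\Lambda$ has two contractible components, given by $(g,1)<(c_1,2),(c_2,2)$ and by $(g',1)<(c_3,2)$.
We have
\[
P_2\cap P_3=Q_3=\Lambda\cup\{(x,1)\},\qquad Q_2=Q_3\cup\{(g,2)\}.
\]
The element $(x,1)$ is isolated in $Q_3$.
The element $(g,2)$ lies above $(x,1)$, $(g,1)$ and $(g',1)$, so the order complex of $Q_2$ is a tree.
By Theorem~\ref{thm:triangle}, the only nonzero groups in length $5$ from $x$ to $y$ are
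\[
\MH_{3,5}(X_2;x,y)\cong\Z^2,\qquad\MH_{4,5}(X_2;x,y)\cong\Z,\qquad\MH_{3,5}(X_3;x,y)\cong\Z.
\]
By Proposition~\ref{prop:isolate}, $\MH_{k,5}(X_2)\cong\MH_{k,5}(X_3)\oplus\Z^2$ for $k=3,4$, and the groups in length $5$ agree for all other $k$.
\end{example}

\section{Realizing prescribed changes in homology}\label{sec:realize}

Theorem~\ref{thm:triangle} reduces the construction of twists to the construction of rooted graphs.
We first build a rooted graph from a simplicial complex with two subcomplexes, and then choose these complexes suitably.

\begin{proposition}\label{prop:complexes}
Let $T_2$ and $T_3$ be nonempty subcomplexes of a finite simplicial complex $S$.
There is a rooted graph $G$, of some depth $D$, and a graded group $U_*$ such that for $j\in\{2,3\}$ and all $k$,
\[
\MH_{k,D+3}(X_j;x,y)\cong U_k\oplus\rH_{k-5}(T_j)\oplus H_{k-4}(S,T_{j'}).
\]
\end{proposition}

\begin{proof}
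Let $n=\dim S$.
For each maximal face of $T_j$ of dimension below $n$, enlarge it to an $n$-simplex using new vertices, and add this simplex to both $T_j$ and $S$.
Then do the same, in $S$ only, for the remaining maximal faces of $S$ of dimension below $n$.
This changes none of the homology groups in the statement.
So we may assume that all maximal faces of $S$, $T_2$ and $T_3$ have dimension $n$.

\para{The graph.}
Let $D=n+3$.
The vertices of $G$ have a height $\rho$, and are joined to vertices one level lower as follows, where $j$ ranges over $\{2,3\}$.
\begin{center}
\begin{tabular}{lll}
height & vertex & neighbors one level lower\\
\hline
$0$ & $x$ (the empty face) & none\\
$1,\dots,n+1$ & a face of $S$ of that cardinality & its faces of codimension one\\
$n+2$ & $a_1,a_2,a_3$ & all $n$-simplices of $S$\\
$n+2$ & $b_{1j},b_{2j}$ & all $n$-simplices of $T_j$\\
$D$ & $c_i$ for $i=1,2$ & $a_i,\ b_{i2},\ b_{i3}$\\
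$D$ & $c_3$ & $a_3$\\
$D$ & $o_j$ & $b_{1j},\ b_{2j}$
\end{tabular}
\end{center}
We also add \emph{horizontal} edges: the edges of $K$, the edges $o_jc_1$ and $o_jc_j$, and all edges between vertices of height $1$.
Then $d(x,v)=\rho(v)$ and $x$ is simplicial, so $G$ is a rooted graph of depth $D$.

\para{The posets $Q_j$.}
Write $v\preceq w$ if there is a path from $v$ to $w$, possibly trivial, along which the height increases at each step.
The quantity $t-\rho(v)$ is nondecreasing along the causal order.
So every element of $P_i$ has the form $v^0=(v,\rho(v))$ or $v^1=(v,\rho(v)+1)$.
The length of a walk from $v$ to $w$ is $\rho(w)-\rho(v)$, plus the number of horizontal steps, plus twice the number of downward steps.
Hence:
\begin{itemize}
\item for $\varepsilon\in\{0,1\}$, we have $v^\varepsilon\le w^\varepsilon$ if and only if $v\preceq w$;
\item $v^0\le w^1$ if and only if there is a walk from $v$ to $w$ with no downward step and at most one horizontal step;
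\item $v^1\le w^0$ never holds.
\end{itemize}
It follows that $\Lambda$ consists of all $v^0$ with $v\notin\{x,o_2,o_3\}$.
The poset $P_i$ consists of $\Lambda$, the elements $o_j^0$ with $o_j$ adjacent to $c_i$, and the elements $v^1$ with $v\preceq c_i$.
The vertices that satisfy $v\preceq c_i$ for two different $i$ are exactly the faces of $S$, including $x$.
Let $L$ be the set of the corresponding elements $v^1$.
Then
\[
P_2\cap P_3=\Lambda\cup L\subseteq P_1,\qquad Q_j=\Lambda\cup\{o_j^0\}\cup L,
\]
and Theorem~\ref{thm:triangle} applies.

Let $N_j=\Lambda\cup\{o_j^0\}$, and let $C=\{v^0\mid x\ne v\preceq a_1\}$, which is a cone.
If $v^0$ lies below an element of $L$, then $\rho(v)\le n+1$, so $v^0\in C$.
Thus the order complex of $Q_j$ is the union of those of $N_j$ and $C\cup L$, which meet in that of $C$.
With $W_*=\rH_*(C\cup L)$, which does not depend on $j$, we get
\begin{equation}\label{eq:W}
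\rH_m(Q_j)\cong W_m\oplus\rH_m(N_j),\qquad H_m(Q_j,\Lambda)\cong W_m\oplus H_m(N_j,\Lambda).
\end{equation}

\para{The homology of $N_j$.}
We now drop the superscript $0$, and identify $S$ and $T_j$ with their posets of nonempty faces.
The element $o_j$ is maximal in $N_j$.
The elements below it form the poset $\Sigma_j=T_j\cup\{b_{1j},b_{2j}\}$, which is the suspension of $T_j$.
Therefore
\begin{equation}\label{eq:rel}
H_m(N_j,\Lambda)\cong\rH_{m-1}(\Sigma_j)\cong\rH_{m-2}(T_j).
\end{equation}

Let $\Lambda_i$ be the cone of elements of $\Lambda$ that are at most $c_i$.
Any two of these cones meet in $S$.
Write $N_j=M_j\cup\Lambda_3$, where $M_j=\Lambda_1\cup\Lambda_2\cup\{o_j\}$.
We have $M_j\cap\Lambda_3=S$, and the inclusion $S\to M_j$ is null-homotopic because it factors through $\Lambda_1$.
So $N_j$ is homotopy equivalent to the wedge of $M_j$ and the suspension of $S$.

Finally, $\rH_m(M_j)\cong H_m(\Lambda_1\cup\Lambda_2,\Sigma_j)$.
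This pair is the union of the two pairs $(\Lambda_i,T_j\cup\{b_{ij}\})$ for $i=1,2$.
Each is a pair of cones, and their intersection is $(S,T_j)$.
The relative Mayer--Vietoris sequence gives $\rH_m(M_j)\cong H_{m-1}(S,T_j)$, and so
\begin{equation}\label{eq:abs}
\rH_m(N_j)\cong\rH_{m-1}(S)\oplus H_{m-1}(S,T_j).
\end{equation}
Substituting \eqref{eq:W}, \eqref{eq:rel} and \eqref{eq:abs} into Theorem~\ref{thm:triangle} proves the proposition, with $U_k=W_{k-3}^{2}\oplus\rH_{k-4}(S)$.
\end{proof}

We can now prove the main theorem.
Its hypothesis on Euler characteristics is necessary, by Roff's theorem.

\begin{theorem}\label{thm:main}
Let $A_*$ and $B_*$ be finitely generated graded abelian groups that vanish in degrees below $4$ and are free in degree $4$.
Suppose that
\[\sum_k(-1)^k\rank A_k=\sum_k(-1)^k\rank B_k.\]
Then there are graphs $X$ and $Y$ that differ by a sycamore twist along a triangle, a length $\ell$, and a finitely generated graded abelian group $F_*$ such that
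\[
\MH_{k,\ell}(X)\cong F_k\oplus A_k^{2}\qquad\text{and}\qquad\MH_{k,\ell}(Y)\cong F_k\oplus B_k^{2}
\]
for all $k$.
In all lengths less than $\ell$, the magnitude homology groups of $X$ and $Y$ are isomorphic.
\end{theorem}

\begin{proof}
For a triple $(S,T_2,T_3)$ with a base vertex in $T_2\cap T_3$, put
\[\Gamma^j_k=\rH_{k-5}(T_j)\oplus H_{k-4}(S,T_{j'}).\]
These groups are additive under wedge sums of triples, and exchanging $T_2$ with $T_3$ exchanges $\Gamma^2$ with $\Gamma^3$.
Write $M[k]$ for a group $M$ placed in degree $k$.
We use three kinds of triples.
\begin{enumerate}
\item[(i)] For $k\ge4$, the triple $(\bS^{k-4},*,*)$ has $\Gamma^2=\Gamma^3=\Z[k]$.
\item[(ii)] For $k\ge4$, the triple $(\bS^{k-4},\bS^{k-4},*)$ has $\Gamma^2=\Z[k]\oplus\Z[k+1]$ and $\Gamma^3=0$.
\item[(iii)] For $k\ge5$ and $m\ge2$, let $S$ be a triangulated mapping cylinder of a self-map of $\bS^{k-4}$ of degree $m$.
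Let $T_2$ be the target sphere, and let $T_3$ be the source sphere together with an arc joining it to the base vertex in $T_2$.
Then $\Gamma^2=(\Z/m)[k]\oplus\Z[k+1]$ and $\Gamma^3=\Z[k+1]$.
\end{enumerate}

Let $r_k=\rank A_k-\rank B_k$.
Define $s_3=0$, and $s_k=r_k-s_{k-1}$ for $k\ge4$.
The hypothesis on Euler characteristics says that $s_k=0$ for all large $k$.
Form the wedge sum of the following triples:
\begin{itemize}
\item for each $k\ge4$, take $|s_k|$ copies of (ii), with $T_2$ and $T_3$ exchanged if $s_k<0$;
\item after writing the torsion subgroups of $A_k$ and $B_k$ as sums of cyclic groups, take a copy of (iii) for each summand of $A_k$, and an exchanged copy for each summand of $B_k$.
\end{itemize}
For this wedge, $\Gamma^2_k$ has the same torsion as $A_k$, and $\Gamma^3_k$ has the same torsion as $B_k$.
Moreover $\rank\Gamma^2_k-\rank\Gamma^3_k=s_k+s_{k-1}=r_k$ for $k\ge4$.
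By adding copies of (i) we can also arrange that $\rank\Gamma^2_k\ge\rank A_k$ for all $k$.
Then $\Gamma^2\cong V_*\oplus A_*$ and $\Gamma^3\cong V_*\oplus B_*$ for a single free graded group $V_*$.

Apply Proposition~\ref{prop:complexes} to this triple, and take $X=X_2$, $Y=X_3$ and $\ell=D+3$.
The theorem follows from Proposition~\ref{prop:isolate}.
\end{proof}

For instance, taking $B_*=0$ and $A_*$ finite shows that a twist along a triangle can add the square of any finite abelian group in any degree $k\ge5$, while leaving all ranks in that length unchanged.
On the level of ranks, our examples together give a converse to Roff's theorem.

\begin{corollary}\label{cor:converse}
Let $\lambda_0,\lambda_1,\dots$ be real numbers.
The quantities
\[\sum_k\lambda_k\rank\MH_{k,\ell},\qquad\ell\ge0,\]
are all invariant under sycamore twists if and only if $\lambda_{k+1}=-\lambda_k$ for every $k\ge2$.
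In particular, $\MH_{k,*}$ is invariant under sycamore twists if and only if $k\le1$.
\end{corollary}

\begin{proof}
A twist preserves the numbers of vertices and edges, and hence $\MH_{0,*}$ and $\MH_{1,*}$.
Together with Roff's theorem, this proves that the condition is sufficient.

Conversely, suppose the quantities are invariant.
Example~\ref{ex:17} gives $\lambda_3+\lambda_4=0$.
Theorem~\ref{thm:main}, with $A_*=\Z[k]\oplus\Z[k+1]$ and $B_*=0$, gives $\lambda_k+\lambda_{k+1}=0$ for $k\ge4$.
Subtracting suitable multiples of the Euler characteristic and of the ranks in degrees $0$ and $1$, we find that $(\lambda_2+\lambda_3)\rank\MH_{2,\ell}$ is invariant.
Theorem~\ref{thm:small} then forces $\lambda_2+\lambda_3=0$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The invariance of magnitude under sycamore twists does not lift to magnitude homology.
It therefore does not lift to the magnitude homotopy type of~\cite{TY}, whose reduced homology is magnitude homology.
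The obstruction comes from chains that cross the gluing with a valid set that is not collapsible.
We close with three directions that our results do not cover.

\para{Other gluing graphs.}
It would be useful to know which pairs $(K,\alpha)$ admit a sycamore twist that changes magnitude homology.
Our construction in Section~\ref{sec:triangle} needs two different edges of $K$ that are exchanged by $\alpha$.
It says nothing about the case in which $K$ is a single edge, which is the subject of a separate question of Hepworth and Willerton~\cite{HW}.

\para{Torsion in low degrees.}
Theorem~\ref{thm:main} changes torsion only in degrees five and above, whereas magnitude homology can have torsion in degree three~\cite{KY}.
We have not determined which changes of torsion are possible in degrees three and four.

\para{Diagonality.}
A graph is diagonal if $\MH_{k,\ell}=0$ whenever $k\ne\ell$.
Our arguments control homology only up to the first length in which the twist is visible.
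They do not decide whether a sycamore twist can turn a diagonal graph into one that is not diagonal.

\end{document}
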